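\documentclass[12pt,leqno]{amsart}

\usepackage{amssymb}

\newcommand{\D}{\mathsf{D}}
\newcommand{\fin}{\mathsf{D}^{\mathrm{f}}}
\newcommand{\Dwt}{\mathsf{D}_{\mathrm{wt}}}
\newcommand{\finwt}{\mathsf{D}^{\mathrm{f}}_{\mathrm{wt}}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\LTensor}{\otimes^{\mathrm{L}}}
\newcommand{\wt}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}

\title[Recognizing dualizing complexes without commutativity]
{Recognizing dualizing complexes\\ without commutativity}
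\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $A$ be a noetherian local ring or Differential Graded Algebra, not
necessarily commutative, and let $M$ be a Differential Graded
$A$-bimodule whose homology is non-zero and finitely generated on each
side. It is shown that $M$ is dualizing precisely when the trivial
extension $A \ltimes M$ is Gorenstein. No base field, polynomial
identity, completeness, or condition of Artin--Schelter type is needed.

This comes from a descent theorem: the top component of a graded
dualizing bimodule over a finitely graded extension of $A$ is dualizing
over $A$. Consequently, every finitely graded Gorenstein algebra with
local degree zero part satisfies Poincar\'e duality.
\end{abstract}

\maketitle

J\o rgensen proved in \cite[thm.\ 2.2]{Jor} that over a commutative
noetherian local ring $A$, a complex $M$ with non-zero finitely
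generated homology in non-negative degrees is dualizing exactly when
$A \ltimes M$ is a Gorenstein Differential Graded Algebra (DGA). The
equivalence has since been extended to commutative local DGAs, see
\cite{Nason} and \cite{NSW}. For non-commutative noetherian rings,
Shaul proved the implication from dualizing to Gorenstein in
\cite[thm.\ 4.5]{ShaulFin}.

The other implication is the one which recognizes dualizing complexes,
and theorem \ref{thm:main} proves it without commutativity. If $A$ is
any noetherian local ring, or any local DGA, and $M$ is a DG bimodule
whose homology is non-zero and finitely generated on each side, then
\[
  \mbox{$M$ is dualizing} \;\Leftrightarrow\;
  \mbox{$A \ltimes M$ is Gorenstein.}
\]
The homology of $M$ may sit in negative degrees too. The theorem also
says what must be added to the Gorenstein condition when $A$ is not
local. Remark \ref{rmk:sharp} shows that something must be added, even
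for a faithful bimodule over a prime semilocal ring.

Behind this is theorem \ref{thm:descent}, by which dualizing bimodules
descend along finite gradings of any length. It gives Poincar\'e
duality for finitely graded Gorenstein DGAs over a local base in
corollary \ref{cor:Poincare}. Minamoto and Yamaura obtained that
duality in \cite{MYhwg} for commutative local rings, and for
non-commutative rings under the extra hypothesis of being
homologically well-graded. Over a local base, their hypothesis thus
turns out to hold automatically.

The proof in \cite{Jor} uses that a dualizing complex is unique up to
suspension and is detected by its Bass numbers. These tools are not
available here. Their place is taken by Lenagan's theorem on bimodules
of finite length, combined with a count of weights.

\section{Definitions}
\label{sec:definitions}

DGAs are associative, unital, homologically graded, and defined over
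$\mathbb{Z}$. Rings are viewed as DGAs in degree $0$. The derived
categories of left and right DG $R$-modules are $\D(R)$ and
$\D(R^{\op})$. I write $\inf X$ and $\sup X$ for the infimum and
supremum of $\{\, i \mid \HH_i X \neq 0 \,\}$, and set
$\Ext^j = \HH_{-j}\RHom$. Koszul signs are understood.

\begin{Definition}
[Noetherian and local DGAs]
\label{def:local}
A DGA $R$ is {\em noetherian} if $\HH_0 R$ is left and right noetherian
and $\HH R$ is finitely generated over $\HH_0 R$ on each side. Then
$\fin(R)$ consists of those $X$ in $\D(R)$ whose total homology $\HH X$
is finitely generated over $\HH_0 R$.

A DGA $A$ is {\em non-negative} if $A_i = 0$ for $i < 0$. It is
{\em local} if it is non-negative and noetherian, and $\HH_0 A$ modulo
its Jacobson radical is simple artinian.
\end{Definition}

\medskip
I shall use the following standard facts about a non-negative
noetherian DGA $A$; a general reference is \cite{YekBook}. Modules over
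$\HH_0 A$ are DG $A$-modules, and DG $A$-modules have soft truncations.
Each $X$ in $\fin(A)$ has a semi-free resolution whose basis lies in
degrees $\geq \inf X$ and is finite in each degree; call such a
resolution {\em degreewise finite}. For $\inf X > -\infty$ and
$\sup Y < \infty$ one has
\begin{equation}
\label{equ:Ext}
  \Ext_A^j(X,Y) = 0 \quad \mbox{for } j < \inf X - \sup Y.
\end{equation}
If $X$ is a right and $Z$ a left DG module with $i = \inf X$ and
$j = \inf Z$ finite, then $\inf(X \LTensor_A Z) \geq i + j$ and
\begin{equation}
\label{equ:Tor}
  \HH_{i+j}(X \LTensor_A Z) \cong \HH_i X \otimes_{\HH_0 A} \HH_j Z.
\end{equation}

\begin{Definition}
[Dualizing bimodules and Gorenstein DGAs]
\label{def:dualizing}
Let $R$ and $S$ be noetherian DGAs and $E$ a DG $S$-$R$-bimodule. For
$X$ in $\D(R^{\op})$ and $Z$ in $\D(S)$, set
\[
  X^* = \RHom_{R^{\op}}(X,E), \qquad Z^* = \RHom_S(Z,E).
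\]
Then $E$ is {\em dualizing} if, for all $X$ in $\fin(R^{\op})$ and $Z$
in $\fin(S)$:
\begin{enumerate}
  \item $X^*$ is in $\fin(S)$ and $Z^*$ is in $\fin(R^{\op})$.
  \item The biduality morphisms $X \to X^{**}$ and $Z \to Z^{**}$ are
        isomorphisms.
\end{enumerate}
The DGA $R$ is {\em Gorenstein} if the $R$-$R$-bimodule $R$ is
dualizing.
\end{Definition}

\medskip
The duals are computed from semi-free resolutions of $X$ and $Z$, so no
resolution of $E$ as a bimodule is required. Taking $X = R$ and $Z = S$
shows that a dualizing $E$ has finitely generated homology on each side
and that the homothety morphisms
\[
  R \longrightarrow \RHom_S(E,E), \qquad
  S \longrightarrow \RHom_{R^{\op}}(E,E)
\]
are isomorphisms. For commutative $R$, the Gorenstein condition is the
one in \cite[def.\ 1.3]{Jor}, which goes back to \cite{FJ}. Lemma
\ref{lem:compare} will show that over local rings, definition
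\ref{def:dualizing} gives the usual dualizing complexes of \cite{Yek}
and the usual Iwanaga--Gorenstein rings.

\begin{Definition}
[Weighted DGAs]
\label{def:weighted}
A {\em weighted DGA} is a DGA with a decomposition into subcomplexes
\[
  R = R^0 \oplus R^1 \oplus \cdots \oplus R^n, \qquad
  R^u R^v \subseteq R^{u+v},
\]
where $R^w = 0$ for $w \notin [0,n]$, such that $A = R^0$ is a
non-negative noetherian DGA and each $\HH(R^w)$ is finitely generated
over $\HH_0 A$ on each side. A {\em weighted DG module} or
{\em bimodule} has a decomposition $X = \bigoplus_{w \in \mathbb{Z}} X^w$
into subcomplexes for which the action adds weights.
\end{Definition}

\medskip
Weights are independent of homological degrees and cause no signs. A
weighted DGA $R$ is noetherian but need not be non-negative. There are
morphisms $A \to R \to A$ composing to the identity, and a DG
$R$-module is in $\fin(R)$ if and only if it is in $\fin(A)$. For a DG
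$A$-module $N$, let $N\wt{w}$ be $N$ placed in weight $w$, with $R$
acting through $R \to A$. A weighted DG module $X$ is filtered by the
submodules $X^{\geq w}$, with quotients $X^w\wt{w}$.

Weighted DG modules, with the morphisms which preserve weights, are the
DG modules over a DG category with object set $\mathbb{Z}$. So they
have semi-free and K-injective resolutions by \cite[sec.\ 3]{Keller}.
Their derived category is $\Dwt(R)$, and $\finwt(R)$ consists of the
objects which are in $\fin(R)$ after weights are forgotten. A weighted
semi-free module stays semi-free when weights are forgotten.

The {\em weights of} an object $X$ of $\Dwt(R)$ are the $w$ with
$\HH(X^w) \neq 0$. If they are all $\geq v$, then $X^{\geq v} \to X$ is
a quasi-isomorphism, and the usual construction gives a semi-free
resolution of $X$ with basis in weights $\geq v$.

\begin{Definition}
[Trivial extensions]
Let $A$ be a non-negative noetherian DGA and $M$ a DG $A$-bimodule with
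finitely generated homology on each side. The {\em trivial extension}
$A \ltimes M$ is the weighted DGA with $A$ in weight $0$, with $M$ in
weight $1$, and with product $(a,m)(a',m') = (aa', am' + ma')$.
\end{Definition}

\begin{Definition}
[Full bimodules]
\label{def:full}
Let $A$ and $B$ be non-negative noetherian DGAs, and let $D$ be a DG
$B$-$A$-bimodule with finitely generated homology on each side. Call
$D$ {\em full} if, for each simple right $\HH_0 A$-module $T$, there is
a simple artinian factor ring $K$ of $\HH_0 B$ such that
$L = K \LTensor_B D$ is non-zero and $T$ is a quotient of
$\HH_{\inf L}L$.
\end{Definition}

\medskip
When $A$ is local, this only means $\HH D \neq 0$; see lemma
\ref{lem:Lenagan}.

\section{Results}
\label{sec:results}

In the first three lemmas, $A$ and $B$ are non-negative noetherian
DGAs.

\begin{Lemma}
\label{lem:compare}
A DG $B$-$A$-bimodule $D$ is dualizing if it satisfies:
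\begin{enumerate}
  \item $\HH D$ is finitely generated on each side.
  \item Both homothety morphisms of $D$ are isomorphisms.
  \item There is an integer $d$ such that $\Ext^j_{A^{\op}}(N,D)$ and
        $\Ext^j_B(N',D)$ vanish for $j > d$, for all finitely generated
        right $\HH_0 A$-modules $N$ and left $\HH_0 B$-modules $N'$.
\end{enumerate}
If $A$ and $B$ are local, then the converse holds.
\end{Lemma}

Over rings, (3) says that $D$ has finite injective dimension on each
side.

\begin{proof}
Assume (1)--(3). Induction on the number of non-zero homology modules
gives $\inf X^* \geq -d - \sup X$ for $X$ in $\fin(A^{\op})$ or
$\fin(B)$.

Let $X$ be in $\fin(A^{\op})$ and let $m$ be an integer. The basis
elements of degree $< m$ in a degreewise finite resolution of $X$ give
a distinguished triangle $P \to X \to C \to$, where $P$ is finitely
built from $A$, and $C$ is in $\fin(A^{\op})$ with $\inf C \geq m$. By
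(1) and (2), the dual $P^*$ is in $\fin(B)$ and $P \to P^{**}$ is an
isomorphism. Equation \eqref{equ:Ext} gives $\sup C^* \leq \sup D - m$.
Taking $m$ large shows that each $\HH_i(X^*)$ is finitely generated.
Since $\HH(X^*)$ is bounded, $X^*$ is in $\fin(B)$.

The same then holds for $C^*$, so $\inf C^{**} \geq m - d - \sup D$.
The biduality morphisms of $X$ and $C$ have isomorphic cones, and
letting $m$ tend to infinity shows that the cone for $X$ is zero. The
other side is symmetric, so $D$ is dualizing.

Conversely, let $A$ and $B$ be local and $D$ dualizing. Only (3) needs
proof. Let $k$ be the simple right $\HH_0 A$-module, let $N' \neq 0$ be
a finitely generated left $\HH_0 B$-module, and set $i = \inf (N')^*$.
The module $\HH_i((N')^*)$ surjects onto $k$, so there is a non-zero
morphism $(N')^* \to \Sigma^i k$. By duality,
$\Ext^i_B(k^*,N') \neq 0$, whence $i \geq \inf k^*$ by \eqref{equ:Ext}.
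So $\Ext^j_B(N',D) = 0$ for $j > -\inf k^*$. Again the other side is
symmetric.
\end{proof}

The next lemma uses Lenagan's theorem \cite{Len}, see also \cite{Hub}:
{\em A bimodule which has finite length on one side and is noetherian
on the other has finite length on both sides.}

\begin{Lemma}
\label{lem:Lenagan}
Let $D$ be a DG $B$-$A$-bimodule with finitely generated homology on
each side.
\begin{enumerate}
  \item If $K$ is a simple artinian factor ring of $\HH_0 B$, then each
        $\HH_i(K \LTensor_B D)$ has finite length as a right
        $\HH_0 A$-module.
  \item Suppose $\HH D \neq 0$ and set $H = \HH_{\inf D}D$. If, for
        each right primitive ideal $\mathfrak{p}$ of $\HH_0 A$, the
        ring $\HH_0 A/\mathfrak{p}$ is artinian and
        $H\mathfrak{p} \neq H$, then $D$ is full.
  \item If $A$ is local and $\HH D \neq 0$, then $D$ is full.
\end{enumerate}
\end{Lemma}

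\begin{proof}
(1) By functoriality, $\HH_i(K \LTensor_B D)$ is a
$K$-$\HH_0 A$-bimodule. Computing it from a degreewise finite
resolution of $D$ over $B$ shows that it is finitely generated, hence
of finite length, over $K$. Computing it from a degreewise finite
resolution of $K$ over $B^{\op}$ shows that it is finitely generated
over $\HH_0 A$. Now apply Lenagan's theorem.

(2) Let $T$ be a simple right $\HH_0 A$-module with annihilator
$\mathfrak{p}$. The bimodule $V = H/H\mathfrak{p}$ is non-zero and has
finite length on the right, hence also on the left by Lenagan's
theorem. Let $\Lambda$ be $\HH_0 B$ modulo the left annihilator of $V$.
If $v_1, \ldots, v_r$ generate $V$ on the right, then
$\lambda \mapsto (\lambda v_1, \ldots, \lambda v_r)$ embeds $\Lambda$
into $V^{\oplus r}$, so $\Lambda$ is left artinian. It therefore has a
simple artinian factor ring $K$ with $K \otimes_{\HH_0 B} V \neq 0$.

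This tensor product is a right module over the simple artinian ring
$\HH_0 A/\mathfrak{p}$, so it surjects onto $T$. It is also a quotient
of $K \otimes_{\HH_0 B} H$, which by \eqref{equ:Tor} is the lowest
non-zero homology module of $K \LTensor_B D$.

(3) follows from (2) and Nakayama's lemma.
\end{proof}

\begin{Lemma}
\label{lem:depth}
Let $Y$ and $L$ be in $\D(A^{\op})$ with $\sup Y < \infty$, with
$m = \inf L$ finite, and with each $\HH_i L$ of finite length. Let $d$
be an integer such that $\Ext^j_{A^{\op}}(T,Y) = 0$ for all $j < d$ and
all simple right $\HH_0 A$-modules $T$.
\begin{enumerate}
  \item $\Ext^j_{A^{\op}}(L,Y) = 0$ for $j < d + m$.
  \item If $T$ is a simple quotient of $\HH_m L$, then
        $\Ext^d_{A^{\op}}(T,Y)$ embeds into
        $\Ext^{d+m}_{A^{\op}}(L,Y)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) If $\HH L$ is bounded, use induction on its length. In general, fix
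$j$. By \eqref{equ:Ext}, the group $\Ext^j_{A^{\op}}(L,Y)$ is unchanged
when $L$ is replaced by the truncation $\tau_{\leq r}L$ with $r$ large.

(2) The surjection $\HH_m L \to T$ gives a distinguished triangle
$L' \to L \to \Sigma^m T \to$, where $\inf L' \geq m$ and each
$\HH_i L'$ has finite length. In the exact sequence
\[
  \Ext^{d+m-1}_{A^{\op}}(L',Y) \longrightarrow
  \Ext^d_{A^{\op}}(T,Y) \longrightarrow \Ext^{d+m}_{A^{\op}}(L,Y),
\]
the first term is zero by (1).
\end{proof}

\begin{Setup}
\label{set:main}
From here through theorem \ref{thm:descent}, let $R$ and $S$ be
weighted DGAs with $R^0 = A$ and $S^0 = B$. Let $E$ be a weighted DG
$S$-$R$-bimodule with $E^w = 0$ for $w \ll 0$ and for $w > t$, and let
$D$ be the DG $B$-$A$-bimodule $E^t$.

The two actions on $E$ give morphisms
\begin{equation}
\label{equ:pairings}
  E^{t-w} \longrightarrow \RHom_{A^{\op}}(R^w,D), \qquad
  E^{t-w} \longrightarrow \RHom_B(S^w,D).
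\end{equation}
Call $E$ {\em coinduced} if these are isomorphisms for all integers
$w$.
\end{Setup}

\begin{Lemma}
\label{lem:transfer}
If $E$ is coinduced, then $E$ is dualizing if and only if $D$ is
dualizing.
\end{Lemma}

\begin{proof}
Let $\pi : E \to D$ be the projection, and let $D \to J$ be a
K-injective resolution over $A^{\op}$. The formula
$e \mapsto (r \mapsto \pi(er))$ defines a morphism
$E \to \Hom_{A^{\op}}(R,J)$ of right DG $R$-modules. It is a
quasi-isomorphism, being the sum over $w$ of the first morphisms in
\eqref{equ:pairings}.

For $X$ in $\D(R^{\op})$, choose semi-free resolutions $P \to X$ over
$R^{\op}$ and $P' \to P$ over $A^{\op}$. Composition with $\pi$ and
$P' \to P$ gives a $B$-linear morphism
\[
  \theta : \Hom_{R^{\op}}(P,E) \longrightarrow \Hom_{A^{\op}}(P',D).
\]
This is a quasi-isomorphism, because following it by the
quasi-isomorphism to $\Hom_{A^{\op}}(P',J)$ gives the composite
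\begin{align*}
  \Hom_{R^{\op}}(P,E)
  & \stackrel{\simeq}{\longrightarrow}
    \Hom_{R^{\op}}(P,\Hom_{A^{\op}}(R,J)) \\
  & \stackrel{\cong}{\longrightarrow} \Hom_{A^{\op}}(P,J)
    \stackrel{\simeq}{\longrightarrow} \Hom_{A^{\op}}(P',J).
\end{align*}
So the $E$-dual and the $D$-dual of $X$ agree in $\D(B)$.

Next choose semi-free resolutions $Q \to \Hom_{R^{\op}}(P,E)$ over $S$
and $Q' \to Q$ over $B$. Through $\theta$, the module $Q'$ resolves the
$D$-dual of $X$. Consider
\[
  P' \longrightarrow P \longrightarrow \Hom_S(Q,E)
  \longrightarrow \Hom_B(Q',D).
\]
The middle arrow is evaluation, and represents biduality with respect
to $E$. The last arrow is the left-handed version of $\theta$, so is a
quasi-isomorphism. The composite is again evaluation, and represents
biduality with respect to $D$.

Hence $X$ meets the requirements of definition \ref{def:dualizing} for
$E$ if and only if its restriction to $A$ meets them for $D$. Each
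object of $\fin(A^{\op})$ is the restriction of one in
$\fin(R^{\op})$, by means of $R \to A$. The same argument applies on
the left, and the lemma follows.
\end{proof}

For $X$ in $\Dwt(R^{\op})$ with weighted semi-free resolution $P$, set
\[
  X^{\dagger} = \bigoplus_{u \in \mathbb{Z}} \Hom_{R^{\op}}(P,E)^u,
\]
where the superscript selects the maps which raise weights by $u$. This
is an object of $\Dwt(S)$. Restricting maps to $P^w$ gives natural
transformations of triangulated functors,
\[
  \rho^w_X : (X^{\dagger})^{t-w} \longrightarrow
  \RHom_{A^{\op}}(X^w,D),
\]
and $\rho^w_R$ is the first morphism in \eqref{equ:pairings}. The same
notation will be used for left $S$-modules.

\begin{Lemma}
\label{lem:dagger}
The following statements and their left-handed versions hold.
\begin{enumerate}
  \item If the weights of $X$ are $\geq v$, then the weights of
        $X^{\dagger}$ are $\leq t - v$ and $\rho^v_X$ is an
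        isomorphism.
  \item If $E$ is dualizing, then the functors $(-)^{\dagger}$ are
        quasi-inverse dualities between $\finwt(R^{\op})$ and
        $\finwt(S)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Choose $P$ with basis in weights $\geq v$. A map $P \to E$ which
raises weights by more than $t - v$ kills the basis. A map which raises
weights by $t - v$ amounts to a choice of values in $D$ for the basis
elements of weight $v$. These elements form a semi-free basis of $P^v$
over $A$, so $\rho^v_X$ is an isomorphism.

(2) As $E$ has only finitely many non-zero components,
\[
  \Hom_{R^{\op}}(P,E) = \prod_u \Hom_{R^{\op}}(P,E)^u.
\]
So on homology, $X^{\dagger} \to X^*$ is the inclusion of a direct sum
of $\HH_0 B$-modules into their product. If $X$ is in
$\finwt(R^{\op})$, then the product is a noetherian $\HH_0 B$-module,
so only finitely many factors are non-zero. Hence
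$X^{\dagger} \to X^*$ is a quasi-isomorphism and $X^{\dagger}$ is in
$\finwt(S)$.

The same applies on the left. Forgetting weights therefore turns the
evaluation morphism $X \to X^{\dagger\dagger}$ into the isomorphism
$X \to X^{**}$, and similarly for left modules.
\end{proof}

\begin{Proposition}
\label{pro:criteria}
If $E$ is dualizing, then the following are equivalent.
\begin{enumerate}
  \item $D$ is dualizing.
  \item $\RHom_B(Z,D) \not\cong 0$ for each $Z \not\cong 0$ in
        $\fin(B)$.
  \item For each simple right $\HH_0 A$-module $T$, the only weight of
        $T\wt{0}^{\dagger}$ is $t$.
  \item $E$ is coinduced.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) $\Rightarrow$ (2) holds by biduality, and (4) $\Rightarrow$ (1) by
lemma \ref{lem:transfer}.

(2) $\Rightarrow$ (3): By lemma \ref{lem:dagger}, the object
$Z = T\wt{0}^{\dagger}$ of $\finwt(S)$ is non-zero and has weights
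$\leq t$. Let $v$ be its least weight. The same lemma gives
\[
  (Z^{\dagger})^{t-v} \cong \RHom_B(Z^v,D) \not\cong 0.
\]
But $Z^{\dagger} \cong T\wt{0}$, so $v = t$.

(3) $\Rightarrow$ (4): Let $Z \not\cong 0$ be in $\fin(B)$, and set
$X = Z\wt{0}^{\dagger}$. This is a non-zero object of
$\finwt(R^{\op})$ with weights $\leq t$. Let $v$ be its least weight,
set $i = \inf X^v$, and choose a simple quotient $T$ of the finitely
generated module $\HH_i(X^v)$. The composite
\[
  X \cong X^{\geq v} \longrightarrow X^v\wt{v} \longrightarrow
  \Sigma^i T\wt{v}
\]
is non-zero on homology. By duality there is a non-zero morphism
\[
  \Sigma^{-i} (T\wt{v}^{\dagger}) \longrightarrow Z\wt{0}
\]
in $\Dwt(S)$. By (3), the only weight of its source is $t - v$. If
$v < t$, then the source has a semi-free resolution situated in
positive weights, and this admits no non-zero morphism to $Z\wt{0}$.
So $v = t$.

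Thus $Z\wt{0}^{\dagger}$ has no weight other than $t$, for each $Z$ in
$\fin(B)$. In particular the left-handed version of (3) holds.
Repeating the argument with the sides exchanged shows that
$N\wt{0}^{\dagger}$ has no weight other than $t$, for each $N$ in
$\fin(A^{\op})$.

It follows that $\rho^w_{N\wt{v}}$ is an isomorphism for all such $N$
and all $v$ and $w$. Indeed, for $w = v$ this is lemma
\ref{lem:dagger}(1), and for $w \neq v$ both source and target are
zero. Since $R$ has a finite filtration with quotients $R^v\wt{v}$,
each $\rho^w_R$ is an isomorphism. So is each $\rho^w_S$, for the same
reason. Hence $E$ is coinduced.
\end{proof}

\begin{Theorem}
\label{thm:descent}
In setup \ref{set:main}, suppose that $E$ is dualizing. If $A$ is local
and $\HH D \neq 0$, or more generally if $D$ is full, then $D$ is
dualizing and $E$ is coinduced.
\end{Theorem}

\begin{proof}
As $E$ is dualizing, each $E^w$ has finitely generated homology over
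$\HH_0 B$ and over $\HH_0 A$. By lemma \ref{lem:Lenagan}(3) it is
enough to treat the case where $D$ is full. I will verify condition (3)
of proposition \ref{pro:criteria}.

Let $E \to I$ be a K-injective resolution of weighted right DG
$R$-modules. For each weighted right DG $R$-module $X$, the complex
$\Hom_{R^{\op}}(X,I)^u$ computes the homology of $(X^{\dagger})^u$.
Define right DG $A$-modules by
\[
  Y^u = \{\, y \in I^u \mid y R^{\geq 1} = 0 \,\}.
\]
For each right DG $A$-module $N$,
\[
  \Hom_{R^{\op}}(N\wt{w},I)^u = \Hom_{A^{\op}}(N,Y^{u+w}).
\]
Taking $N$ acyclic shows that each $Y^u$ is K-injective, so
\begin{equation}
\label{equ:Y}
  \HH\big((N\wt{w}^{\dagger})^u\big) \cong
  \HH\RHom_{A^{\op}}(N,Y^{u+w}).
\end{equation}
Since $A\wt{0}^{\dagger}$ is in $\finwt(S)$, the case $N = A$ shows
that each $Y^u$ has bounded homology and that all but finitely many
$Y^u$ are acyclic.

Let $b$ be the least integer for which
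$\RHom_{A^{\op}}(T,Y^b) \not\cong 0$ for some simple right
$\HH_0 A$-module $T$. By \eqref{equ:Y} and lemma \ref{lem:dagger}, the
weights of each $T\wt{0}^{\dagger}$ form a non-empty subset of $[b,t]$.
So it is enough to prove $b \geq t$.

Since $Y^b$ has bounded homology, there is a least integer $d$ for
which $\Ext^d_{A^{\op}}(T,Y^b) \neq 0$ for some simple $T$. Fix such a
$T$, and choose for it a factor ring $K$ of $\HH_0 B$ as in definition
\ref{def:full}. Let $P \to K$ be a semi-free resolution over $B^{\op}$,
and consider the weighted right DG $R$-module
\[
  X = P \otimes_B E, \qquad X^w \cong K \LTensor_B E^w.
\]
For each $w$ I have $\inf X^w > -\infty$, and the homology modules of
$X^w$ have finite length by lemma \ref{lem:Lenagan}(1). I will compute
the component of $X^{\dagger}$ of weight $b - t$ in two ways.

First, $X$ has a finite filtration with quotients $X^w\wt{w}$ for
$w \leq t$. By \eqref{equ:Y}, the contribution of $X^w\wt{w}$ to
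$(X^{\dagger})^{b-t}$ is
\[
  \RHom_{A^{\op}}(X^w,Y^{b-t+w}).
\]
For $w < t$, the choice of $b$ says that all $\Ext$ groups from simple
modules to $Y^{b-t+w}$ vanish. Lemma \ref{lem:depth}(1), used with
arbitrarily large bounds, shows that the contribution is zero. For
$w = t$, the module $T$ is a quotient of the lowest non-zero homology
module of $X^t \cong K \LTensor_B D$, and lemma \ref{lem:depth}(2)
shows that the contribution is non-zero. Exactly one quotient
contributes, so
\begin{equation}
\label{equ:nonzero}
  \HH\big((X^{\dagger})^{b-t}\big) \neq 0.
\end{equation}

Secondly, adjointness gives
\[
  \Hom_{R^{\op}}(X,I)^{b-t} \cong
  \Hom_{B^{\op}}\big(P,\Hom_{R^{\op}}(E,I)^{b-t}\big).
\]
Lemma \ref{lem:dagger}(2) gives
$E^{\dagger} \cong S^{\dagger\dagger} \cong S$, so the inner $\Hom$
complex has the same homology as $S^{b-t}$. If $b < t$, then it is
acyclic. Since $P$ is semi-free, the whole right-hand side is then
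acyclic, contradicting \eqref{equ:nonzero}. Hence $b \geq t$.
\end{proof}

\begin{Theorem}
\label{thm:main}
Let $A$ be a non-negative noetherian DGA, for instance a left and right
noetherian ring. Let $M$ be a DG $A$-bimodule whose homology is
finitely generated on each side.
\begin{enumerate}
  \item If $A$ is local and $\HH M \neq 0$, or more generally if $M$ is
        full, then
\[
  \mbox{$M$ is dualizing} \;\Leftrightarrow\;
  \mbox{$A \ltimes M$ is Gorenstein.}
\]
  \item In general, $M$ is dualizing if and only if $A \ltimes M$ is
        Gorenstein and $\RHom_A(Z,M) \not\cong 0$ for each
        $Z \not\cong 0$ in $\fin(A)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Use setup \ref{set:main} with $R = S = E = A \ltimes M$ and $t = 1$, so
$D = M$.

$\Rightarrow$: The morphisms \eqref{equ:pairings} are isomorphisms for
$w = 0$, are the homothety morphisms of $M$ for $w = 1$, and have zero
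source and target otherwise. So if $M$ is dualizing then $E$ is
coinduced, and $A \ltimes M$ is Gorenstein by lemma
\ref{lem:transfer}. The non-vanishing in (2) holds by biduality.

$\Leftarrow$: If $A \ltimes M$ is Gorenstein then $E$ is dualizing.
Apply theorem \ref{thm:descent} for (1) and proposition
\ref{pro:criteria} for (2).
\end{proof}

For a bimodule concentrated in degree $0$, this is a statement of plain
ring theory.

\begin{Corollary}
\label{cor:rings}
Let $A$ be a left and right noetherian local ring, and let $M \neq 0$
be an $A$-bimodule which is finitely generated on each side. The ring
$A \ltimes M$ has finite self-injective dimension on both sides if and
only if, on each side, $M$ has finite injective dimension, its
homothety map is bijective, and $\Ext^j(M,M) = 0$ for $j > 0$.
\end{Corollary}

\begin{proof}
Both $A$ and $A \ltimes M$ are local, so lemma \ref{lem:compare}
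translates theorem \ref{thm:main}(1) into this statement.
\end{proof}

\begin{Corollary}
\label{cor:Poincare}
Let $R = R^0 \oplus \cdots \oplus R^n$ be a weighted DGA with $A = R^0$
local and $\HH(R^n) \neq 0$. Then $R$ is Gorenstein if and only if
$R^n$ is a dualizing DG $A$-bimodule and multiplication gives
isomorphisms
\[
  R^{n-w} \stackrel{\cong}{\longrightarrow} \RHom_{A^{\op}}(R^w,R^n),
  \qquad
  R^{n-w} \stackrel{\cong}{\longrightarrow} \RHom_A(R^w,R^n)
\]
for $0 \leq w \leq n$.
\end{Corollary}

\begin{proof}
Take $S = E = R$ and $t = n$ in theorem \ref{thm:descent} and lemma
\ref{lem:transfer}.
\end{proof}

\begin{Corollary}
\label{cor:existence}
For a local DGA $A$, the following are equivalent.
\begin{enumerate}
  \item There is a dualizing DG $A$-bimodule.
  \item $A = R^0$ for a weighted DGA $R$ which is local and Gorenstein.
  \item $A = R^0$ for a weighted DGA $R$ which has a dualizing weighted
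        DG bimodule with finitely many non-zero components.
\end{enumerate}
\end{Corollary}

\begin{proof}
(1) $\Rightarrow$ (2): Suspending and truncating gives a dualizing DG
bimodule $M$ with $M_i = 0$ for $i \leq 0$. Then $A \ltimes M$ is
local, and it is Gorenstein by theorem \ref{thm:main}.

(2) $\Rightarrow$ (3): Use the bimodule $R$.

(3) $\Rightarrow$ (1): Let $E$ be such a bimodule and let $t$ be
maximal with $\HH(E^t) \neq 0$. Theorem \ref{thm:descent}, applied to
the quasi-isomorphic bimodule $E/E^{\geq t+1}$, shows that $E^t$ is
dualizing.
\end{proof}

\begin{Remark}
\label{rmk:sharp}
Theorem \ref{thm:main}(1) reaches beyond local rings. Suppose that $A$
is a noetherian ring which is semilocal or satisfies a polynomial
identity, so that its primitive factor rings are artinian. By lemma
\ref{lem:Lenagan}(2), the theorem applies to each bimodule $M$ which is
finitely generated on both sides and has $M\mathfrak{p} \neq M$ for all
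maximal ideals $\mathfrak{p}$.

This condition cannot be replaced by faithfulness, even when $A$ is
prime, semilocal, and finite over its centre. Let $O$ be a discrete
valuation ring with uniformizer $x$, and set
\[
  A = \begin{pmatrix} O & O \\ xO & O \end{pmatrix}, \quad
  e = \begin{pmatrix} 1 & 0 \\ 0 & 0 \end{pmatrix}, \quad
  M = AeA = \begin{pmatrix} O & O \\ xO & xO \end{pmatrix}.
\]
The ring $A$ is a hereditary order. The ideal $M$ is faithful on each
side, and is isomorphic to $eA \oplus eA$ on the right and to
$Ae \oplus Ae$ on the left. Its endomorphisms as a right module, and as
a left module, are the multiplications by
\[
  \Gamma = \begin{pmatrix} O & x^{-1}O \\ xO & O \end{pmatrix}
  \quad \mbox{and} \quad
  \Gamma' = \begin{pmatrix} O & O \\ O & O \end{pmatrix},
\]
respectively. These are larger than $A$, so $M$ is not dualizing.

However, $R = A \ltimes M$ is Gorenstein. To see this, set
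$C = \Gamma/A$. Then $Ce = 0$, so $\Hom_{A^{\op}}(M,C) = 0$ and
$\Hom_{A^{\op}}(R,C) = C$. There is hence an exact sequence of right
$R$-modules
\[
  0 \longrightarrow R \longrightarrow \Hom_{A^{\op}}(R,M)
  \longrightarrow \Hom_{A^{\op}}(R,C) \longrightarrow 0.
\]
The functor $\Hom_{A^{\op}}(R,-)$ is exact and preserves injectives, so
the last two terms have injective dimension at most $1$. Thus $R$ has
right self-injective dimension at most $2$. The same argument works on
the left because $e(\Gamma'/A) = 0$, and lemma \ref{lem:compare}
applies.
\end{Remark}

\begin{Remark}
Let $A$ be a commutative noetherian local ring, and view a complex of
modules as a symmetric bimodule. By lemma \ref{lem:compare}, theorem
\ref{thm:main}(1) then becomes \cite[thm.\ 2.2]{Jor}, without the
assumption made there that $\HH_i M = 0$ for $i < 0$.

In the non-commutative case, the Gorenstein condition used here is
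two-sided. By \cite{ShaulSym}, finite self-injective dimension is not a
left-right symmetric property of noetherian rings, and I make no claim
about trivial extensions which have it on one side only.
\end{Remark}

\noindent
{\bf Acknowledgements. } For commutative rings and symmetric bimodules,
corollary \ref{cor:rings} is due to Foxby \cite{Foxby} and Reiten
\cite{Reiten}. The passage to complexes is J\o rgensen's \cite{Jor},
and the passage to commutative DGAs is in \cite{Nason} and \cite{NSW}.

The implication $\Rightarrow$ of theorem \ref{thm:main} is the familiar
coinduction argument of \cite{Jor} and \cite[thm.\ 4.5]{ShaulFin}; for
bimodules it follows from \cite[thm.\ 4.32]{FGR}.

The idea of studying the Gorenstein property through the weights of
$\RHom_R(R^0,R)$ belongs to Minamoto and Yamaura, see \cite{MYdim} and
\cite{MYhwg}. Lemma \ref{lem:transfer} and proposition
\ref{pro:criteria} extend part of \cite[thm.\ 5.3]{MYhwg}, which
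concerns graded rings with $E = R$. Gorenstein trivial extensions by
bimodules which are not dualizing are studied in \cite{MYIG}, and the
example in remark \ref{rmk:sharp} follows the pattern described there.

Lemma \ref{lem:depth} and the first half of lemma \ref{lem:compare} are
standard depth and way-out arguments. The new step is theorem
\ref{thm:descent}.

\begin{thebibliography}{99}

\bibitem{FGR} R.~M.~Fossum, P.~A.~Griffith, and I.~Reiten, ``Trivial
extensions of abelian categories'', Lecture Notes in Math., Vol.\ 456,
Springer, Berlin, 1975.

\bibitem{Foxby} H.-B.~Foxby, {\it Gorenstein modules and related
modules}, Math.\ Scand.\ {\bf 31} (1972), 267--284.

\bibitem{FJ} A.~Frankild and P.~J\o rgensen, {\it Gorenstein
Differential Graded Algebras}, Israel J.\ Math.\ {\bf 135} (2003),
327--353.

\bibitem{Hub} A.~Hubery, {\it On Lenagan's theorem for finite length
bimodules}, arXiv:1903.03584.

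\bibitem{Jor} P.~J\o rgensen, {\it Recognizing dualizing complexes},
Fund.\ Math.\ {\bf 176} (2003), 251--259; arXiv:math/0303105.

\bibitem{Keller} B.~Keller, {\it Deriving DG categories}, Ann.\ Sci.\
\'Ecole Norm.\ Sup.\ (4) {\bf 27} (1994), 63--102.

\bibitem{Len} T.~H.~Lenagan, {\it Artinian ideals in Noetherian rings},
Proc.\ Amer.\ Math.\ Soc.\ {\bf 51} (1975), 499--500.

\bibitem{MYdim} H.~Minamoto and K.~Yamaura, {\it Homological dimension
formulas for trivial extension algebras}, arXiv:1710.01469.

\bibitem{MYhwg} H.~Minamoto and K.~Yamaura, {\it The Happel functor and
homologically well-graded Iwanaga-Gorenstein algebras},
arXiv:1811.08036.

\bibitem{MYIG} H.~Minamoto and K.~Yamaura, {\it On finitely graded
Iwanaga-Gorenstein algebras and the stable categories of their (graded)
Cohen-Macaulay modules}, arXiv:1812.03746.

\bibitem{Nason} Z.~Nason, {\it Maximal Cohen-Macaulay DG-complexes},
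arXiv:2503.23117.

\bibitem{NSW} Z.~Nason, A.~J.~Soto Levins, and R.~Watson,
{\it Quasi-Gorenstein morphisms of commutative local dg-algebras},
arXiv:2605.02029.

\bibitem{Reiten} I.~Reiten, {\it The converse to a theorem of Sharp on
Gorenstein modules}, Proc.\ Amer.\ Math.\ Soc.\ {\bf 32} (1972),
417--420.

\bibitem{ShaulFin} L.~Shaul, {\it The finitistic dimension conjecture
via DG-rings}, arXiv:2209.02068.

\bibitem{ShaulSym} L.~Shaul, {\it Gorenstein symmetry can fail for
noetherian rings}, arXiv:2611.32871.

\bibitem{Yek} A.~Yekutieli, {\it Dualizing complexes over
noncommutative graded algebras}, J.~Algebra {\bf 153} (1992), 41--84.

\bibitem{YekBook} A.~Yekutieli, ``Derived categories'', Cambridge
Stud.\ Adv.\ Math., Vol.\ 183, Cambridge University Press, Cambridge,
2020.

\end{thebibliography}

\end{document}
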